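\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\nn}[1]{\par\medskip\noindent\refstepcounter{subsection}\textbf{\thesubsection.\ #1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\let\Re\relax\DeclareMathOperator{\Re}{Re}
\let\Im\relax\DeclareMathOperator{\Im}{Im}

\begin{document}

\title{On the wave representation of Eisenstein series:\\ arbitrary discrete groups and a converse theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Jorgenson, von Pippich, and Smajlovi\'c wrote the hyperbolic, elliptic, and parabolic Eisenstein series of a finite volume hyperbolic surface as transforms of the wave kernel, the last two by analytic continuation in an auxiliary parameter. We determine when such a formula exists in pinched negative curvature. For every discrete group of isometries of a rank one symmetric space, we give explicit formulas which need no auxiliary parameter and hold up to the critical exponent. In variable curvature, a given Eisenstein series has a wave representation, subject to a mild growth condition, if and only if the associated equidistant hypersurfaces have constant mean curvature. Consequently, the wave representation of one non-trivial Eisenstein series forces a surface to have constant curvature and a closed manifold to be locally symmetric.
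\end{abstract}

\section{Introduction}

\nn{Eisenstein series and the wave kernel.}
Let $\Gamma$ be a cofinite Fuchsian group. Let $Y$ be a horocycle about a cusp, the axis of a hyperbolic element, or a point of the hyperbolic plane. Write $\Gamma_Y$ for the stabilizer of $Y$ and $r(z)$ for the distance from $z$ to $Y$. The parabolic, hyperbolic, resp.\ elliptic Eisenstein series is
\begin{equation}\label{eis}
\E_Y(z,s)=\sum_{\gamma\in\Gamma_Y\backslash\Gamma}f(r(\gamma z))^s,
\qquad f(r)=e^{-r},\quad \frac1{\cosh r},\quad\text{resp.}\quad\frac1{\sinh r}.
\end{equation}
The first is the classical series, multiplied by $a^{-s}$ if the horocycle has height $a$. The second is the scalar version, studied in \cite{JKvP10}, of the series of Kudla and Millson \cite{KM79}. The third is due to Jorgenson and Kramer and was studied in \cite{vP10}.

Jorgenson, von Pippich, and Smajlovi\'c showed that for $\Re(s)>1$ all three arise from the wave kernel of the quotient surface; see \cite[Theorems 12, 20, 28]{JvPS16}, in the numbering of the arXiv version. For the elliptic series they insert a factor $\tanh(u)^\beta$ into the test function and continue analytically to $\beta=0$. For the parabolic series they use, in addition, the Green's function and a contour integral. Their wave distribution is defined by a spectral expansion, which presupposes finite volume and the continuation of the parabolic series.

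The method was proposed as a route to more general settings. It has since been applied to forms of real weight on finite volume surfaces \cite{KKM20}, and to compact K\"ahler varieties \cite{CJS21}, where the wave transform serves as the definition of the series. Hyperbolic and elliptic Eisenstein series on real hyperbolic manifolds of higher dimension are studied in \cite{Kl24}, and the series of \cite{KM79} on geometrically finite surfaces in \cite{Fa22}. To our knowledge, it was not known on which spaces the geometric sum \eqref{eis} is a transform of the wave kernel.

\nn{Purpose of this article.}
We answer this question for quotients $M=\Gamma\backslash X$ of pinched negative curvature. Here $Y\subset X$ is a horosphere, a totally geodesic submanifold, or a point. If $W_M(z,w;u)$ is the kernel of $\cos(u\sqrt{\Delta-c})$, the formula in question is
\begin{equation}\label{wave}
\E_Y(z,s)=2\int_0^\infty\Bigl(\int_{\Gamma_Y\backslash Y}W_M(z,w;u)\,dw\Bigr)g_s(u)\,du .
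\end{equation}
We prove three results.

First, let $X$ be a rank one symmetric space and let $\Gamma$ be \emph{any} discrete group, with critical exponent $\delta$. For points, horospheres, and hyperbolic subspaces over the ground field of $X$, formula \eqref{wave} holds as it stands, with explicit $g_s$, for all $\Re(s)>\delta$ (Theorem \ref{explicit}). This covers all three series for every Fuchsian group, finitely generated or not.

Second, in variable curvature, $\E_Y$ has a wave representation \emph{if and only if} the hypersurfaces equidistant from $Y$ have constant mean curvature (Theorem \ref{criterion}). For the converse we assume \eqref{wave} only for one series and for large integers $s$. The shift $c$ and the functions $g_s$ are unknown, and only the growth condition \eqref{growth} is imposed.

Third, the criterion implies rigidity (Theorem \ref{rigid}). On a surface, a series \eqref{eis} with more than one term has a wave representation exactly when the curvature is constant. On a closed manifold of any dimension, the series of one point has a wave representation exactly when $M$ is locally symmetric, and the series of one closed geodesic exactly when $M$ has constant curvature.

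Notation is fixed in \S2, and the wave distribution is defined in \S3. The explicit formulas are proved in \S4, the two directions of the criterion in \S5 and \S6, and the rigidity theorem in \S7.

\nn{Concluding comments.}
The proofs in \S4 and \S5 combine finite propagation speed with classical tools: the wave methods of Lax and Phillips \cite{LP76,LP82}, the Abel transform \cite{Ko84}, and transformation operators \cite{Ma86}. For related analysis on harmonic manifolds, see \cite{PS15,Br23}.

The closest relatives of the converse are the characterizations of harmonic manifolds and of isoparametric tubes by heat flow, due to Szab\'o \cite{Sz90} and Savo \cite{Sa18}. The new difficulty is that \eqref{wave} compares two infinite sums over $\Gamma$, and there is no a priori reason for them to agree term by term. We use a moment argument to pass to a finite time interval. There the different translates of $Y$ become orthogonal modulo compact operators, and \eqref{wave} turns into the equality case of the Cauchy--Schwarz inequality.

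Two questions are left open. We do not know whether \eqref{growth} can be replaced by a decay condition on each $g_s$ separately. Also, for non-compact manifolds of finite volume and dimension at least four, the criterion implies that all horospheres have the same constant mean curvature, but we do not deduce local symmetry.

\section{Background material}

\nn{Basic notation.}
Throughout, $X$ is a complete, simply connected Riemannian manifold of dimension $n\ge2$. Its sectional curvature lies between two negative constants, and each covariant derivative of its curvature tensor is bounded. We write $d$ for the distance and $\Delta$ for the non-negative Laplacian. Let $\Gamma$ be a discrete group of isometries, possibly with torsion, and put $M=\Gamma\backslash X$. The critical exponent $\delta<\infty$ is the infimum of all $\sigma>0$ for which $\sum_\gamma e^{-\sigma d(z,\gamma w)}$ converges.

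\nn{Cycles and their Eisenstein series.}
A \emph{cycle} is a submanifold $Y\subset X$ with $\Gamma_Y\backslash Y$ compact, which is either a horosphere (the parabolic case), a complete totally geodesic submanifold with $0<\dim Y<n$ (the hyperbolic case), or a point (the elliptic case). Let $k$ be its codimension and $r(z)$ the distance to $Y$, counted negatively inside the horoball in the parabolic case. Horospheres are smooth under our assumptions. By the Margulis lemma, $\Gamma_Y$ is then the full stabilizer of the center of $Y$, and the distinct translates of a sufficiently small closed horoball with this center are disjoint.

By cocompactness, the translates of $Y$ form a locally finite family, so
$$
X_Y=\{z\in X: r(\gamma z)>0\text{ for all }\gamma\in\Gamma\}
$$
is open. Fix $o\in Y$. For $z\in X_Y$, each coset in $\Gamma_Y\backslash\Gamma$ contains an element with $d(\gamma z,o)\le r(\gamma z)+O(1)$. Hence \eqref{eis} converges absolutely and locally uniformly on $X_Y$ for $\Re(s)>\delta$.

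\nn{Equidistant hypersurfaces.}\label{equi}
The exponential map is a diffeomorphism from the normal bundle of $Y$ onto $X$. Let $\Theta$ be its Jacobian, viewed as a function on $X$. The \emph{equidistant hypersurfaces} are the sets $\{r=u\}$, with $u>0$, or with $u\in\R$ in the parabolic case. Their shape operator $S$ is positive definite. Along normal geodesics it satisfies the Riccati equation $S'+S^2+\mathcal R=0$, where $\mathcal R$ is the Jacobi operator. Their mean curvature is
\begin{equation}\label{mean}
h=\operatorname{tr}S=-\Delta r=\frac{k-1}{r}+\partial_r\log\Theta .
\end{equation}
By comparison and the Riccati equation, $h$ and each of its radial derivatives are bounded for $r\ge1/2$, and on all of $X$ in the parabolic case. We call $Y$ \emph{isoparametric} if $h$ is a function of $r$ alone. Unit normals of a horosphere are always taken to point outward.

\begin{lemma}\label{geom}
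\begin{enumerate}
\item[(i)] Let $\gamma\notin\Gamma_Y$. The unit normals of $Y$ whose geodesic lines are also normal to $\gamma^{-1}Y$ lie in a closed set of measure zero. Off these lines, $dr$ and $d(r\circ\gamma)$ are linearly independent wherever both are defined.
\item[(ii)] In the parabolic case, assume that the translates of the closed horoball are disjoint. For each $u\ge0$, the set $\{r=u\}$ contains a point $z$ with $r(\gamma z)>0$ for all $\gamma\notin\Gamma_Y$. In the other two cases such points are dense in $\{r=u\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Part (i):} Two distinct points, or two horospheres with distinct centers, have exactly one common normal line. In the hyperbolic case, a common normal either starts in the proper totally geodesic submanifold $Y\cap\gamma^{-1}Y$ of $Y$, or has two distinct foot points. In negative curvature there is at most one line of the second kind. The last assertion holds because the gradient lines of $r$ and $r\circ\gamma$ are the normal geodesics.

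\emph{Part (ii):} In the elliptic and hyperbolic cases, another translate contains no open piece of $Y$, nor of a strictly convex hypersurface. Now use local finiteness. In the parabolic case, $\{r=u\}$ is connected. If it were covered by the other horoballs, it would lie in one of them, which is impossible since it accumulates at the center of $Y$.
\end{proof}

\nn{Fractional integrals and the Abel transform.}\label{abel}
For $\alpha>0$, let $I^\alpha F(y)=\Gamma(\alpha)^{-1}\int_y^\infty(y'-y)^{\alpha-1}F(y')\,dy'$. Put $I^0=1$, and for $\mu>0$ put $I^{-\mu}=I^{N-\mu}(-\partial_y)^N$ with $N=\lceil\mu\rceil$. If $\mu$ is an integer, or if $\Re(b)+\mu>0$, the beta integral gives
\begin{equation}\label{weyl}
I^{-\mu}y^{-b}=\frac{\Gamma(b+\mu)}{\Gamma(b)}\,y^{-b-\mu}.
\end{equation}
Under the same condition, for real $b$, the bound $F^{(N)}=O(y^{-b-N})$ implies $I^{-\mu}F=O(y^{-b-\mu})$.

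Let $X$ be a rank one symmetric space, that is, a hyperbolic space over $\K$, where $\K$ denotes the real numbers, complex numbers, quaternions, or octonions. We normalize the maximum of the sectional curvature to be $-1$, regard spaces of constant curvature as real, and put
$$
q=\dim_\R\K-1,\qquad p=n-1-q,\qquad \rho=p/2+q .
$$
If $q>0$, then $p$ is even. The volume density in polar coordinates is $\sinh(r)^{n-1}\cosh(r)^q$, and horospheres have mean curvature $2\rho$. For even $g\in C_0^\infty(\R)$, let $H(t,g)=\int_\R g(u)\cos(tu)\,du$. By the inversion formula for the Abel transform \cite[\S5]{Ko84}, the kernel of $H(\sqrt{\Delta-\rho^2},g)$ on $X$ is $\B g(d(z,w))$, where
\begin{equation}\label{B}
\B g=\pi^{-q/2}(2\pi)^{-p/2}\,I_{x^2}^{-q/2}\,I_x^{-p/2}g .
\end{equation}
Here functions of $u\ge0$ are regarded as functions of $x=\cosh u$ or of $x^2$, as the subscripts indicate.

\section{The wave distribution}

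Fix $c\in\R$ and put $L=\Delta-c$. For even $g\in C_0^\infty(\R)$, let $\W_X(z,w)(g)$ be the smooth kernel of
$$
H(\sqrt L,g)=\int_\R g(u)\cos(u\sqrt L)\,du .
$$
By finite propagation speed, it vanishes if $g$ is supported in $|u|<d(z,w)$. The corresponding kernel on $M$ is the locally finite sum $\W_M(z,w)(g)=\sum_\gamma\W_X(\gamma z,w)(g)$. The spectral theorem and the local Sobolev inequality give
\begin{equation}\label{cont}
|\W_M(z,w)(g)|\ll\sup_{\lambda\ge0}\,(1+\lambda)^n|H(\sqrt{\lambda-c},g)|
\ll\sum_{j\le2n}\int_0^\infty|g^{(j)}(u)|\,e^{\sqrt{|c|}\,u}\,du ,
\end{equation}
uniformly for $z,w$ in compact sets. We set
\begin{equation}\label{unfold}
\W_Y(z)(g)=\int_{\Gamma_Y\backslash Y}\W_M(z,w)(g)\,dw=\sum_{\gamma\in\Gamma_Y\backslash\Gamma}V_g(\gamma z),
\qquad V_g(z)=\int_Y\W_X(z,w)(g)\,dw .
\end{equation}
The quotient measure is normalized so that this unfolding holds. Thus a point $w$ has mass $1/|\Gamma_w|$.

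Fix an even $\chi\in C_0^\infty((-1,1))$ equal to one on $[-1/2,1/2]$.

\begin{definition}\label{defW}
For $g\in C^\infty((0,\infty))$, put $g^{\eps,T}(u)=(\chi(u/T)-\chi(u/\eps))g(|u|)$. For $z\in X_Y$ and $0<\eps<\min_\gamma r(\gamma z)$, we define
$$
\W_Y(z)(g)=\lim_{T\to\infty}\W_Y(z)(g^{\eps,T})
$$
whenever the limit exists. We define $\W_M(z,w)(g)$ for $z\notin\Gamma w$, and $V_g(z)$ for $r(z)>0$, in the same way.
\end{definition}

This is the meaning of the improper integral \eqref{wave}. Nothing depends on $\eps$, because the wave issued from $\Gamma Y$ has not reached $z$ at time $\eps$. In particular, $g$ may be arbitrarily singular at $u=0$.

\begin{definition}\label{defrep}
The series $\E_Y$ has a \emph{wave representation} with shift $c$ if, for all sufficiently large integers $s$, there are $g_s\in C^\infty((0,\infty))$ with $\E_Y(z,s)=\W_Y(z)(g_s)$ on $X_Y$ and
\begin{equation}\label{growth}
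|g_s^{(j)}(u)|\le C_j^{\,s}\,e^{-\eta su}\qquad(u\ge1,\ j\ge0),
\end{equation}
where $\eta>0$ and the constants $C_j$ are independent of $s$ and $u$.
\end{definition}

The summand $f(u)^s$ satisfies \eqref{growth}, and so do the test functions of Theorem \ref{explicit} below.

\begin{proposition}\label{hadamard}
Put $a=\Theta^{-1/2}$ and $\nu=(k-1)/2$. For $g\in C^\infty((0,\infty))$ vanishing for large $u$, let $\phi_g=\pi^{-\nu}I_{u^2}^{-\nu}g$. There is a locally bounded function $K(z,u)$, independent of $g$ and $\Gamma_Y$-invariant in $z$, such that for $r=r(z)>0$
\begin{equation}\label{volterra}
V_g(z)=a(z)\phi_g(r)+\int_r^\infty K(z,u)\phi_g(u)\,du .
\end{equation}
Moreover, the restriction of $V_g$ to $\{r>0\}$ determines $g$.
\end{proposition}

\begin{proof}
We use Hadamard's construction; see \cite[\S17.4]{Ho85} and \cite{Be77}. It requires only $|dr|=1$ and \eqref{mean}, so it applies to $Y$ as it does to a point. Consider the distributions
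$$
E_j=\pi^{-\nu}4^{-j}\,|u|\,\frac{(u^2-r^2)_+^{j-\nu-1}}{\Gamma(j-\nu)}\qquad(j\ge0),
$$
defined by analytic continuation in the exponent. Thus $E_0$ is the cosine wave kernel of $\R^k$. Put $U_0=a$ and, for normal vectors $v$,
$$
U_j(\exp v)=-a(\exp v)\int_0^1\tau^{j-1}\,(a^{-1}LU_{j-1})(\exp\tau v)\,d\tau .
$$
These functions are smooth on $X$ and solve the transport equations. Hence $\sum_{j\le N}U_jE_j$ has Cauchy data $(\delta_Y,0)$, and $\partial_u^2+L$ maps it to $(LU_N)E_N$. For large $N$, energy estimates show that it differs from $\cos(u\sqrt L)\delta_Y$ by a continuous function $R_N(z,u)$ supported in $|r|\le|u|$. Integrating against $g$, we get
$$
V_g(z)=\sum_{j\le N}4^{-j}U_j(z)\,(I_{u^2}^j\phi_g)(r)+2\int_r^\infty R_N(z,u)g(u)\,du .
$$
Substituting $g=\pi^\nu I^\nu_{u^2}\phi_g$ in the last term proves \eqref{volterra}. If $V_g=0$ along one normal ray, Gronwall's inequality gives $\phi_g=0$, and so $g=0$.
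\end{proof}

\section{The wave representation on rank one locally symmetric spaces}

In this section $X$ is a rank one symmetric space, normalized as in subsection \ref{abel}, and $c=\rho^2$. We first treat automorphic kernels. Put
$$
\|g\|_{\sigma,\eps}=\max_{j\le n}\,\sup_{u\ge\eps}\,e^{(\sigma-\rho)u}|g^{(j)}(u)| .
$$
For $\sigma<\rho$ this allows $g$ to grow exponentially.

\begin{proposition}\label{kernel}
Let $\sigma>\delta$ and $\|g\|_{\sigma,\eps}<\infty$. On the set $d(z,\Gamma w)>\eps$, the limit in Definition \ref{defW} exists locally uniformly, and
$$
\W_M(z,w)(g)=\sum_{\gamma\in\Gamma}\B g(d(\gamma z,w))=O(\|g\|_{\sigma,\eps})
$$
locally uniformly.
\end{proposition}

\begin{proof}
For $x\ge\cosh\eps$ and $j\le n$, we have $\partial_x^jg\ll\|g\|_{\sigma,\eps}\,x^{\rho-\sigma-j}$. If $q=0$, apply the bound following \eqref{weyl} with $\mu=\rho$ and $b=\sigma-\rho$. If $q>0$, then $I_x^{-p/2}$ is a differential operator. The $j$-th derivative of $I_x^{-p/2}g$ in $y=x^2$ is $O(y^{(q-\sigma)/2-j})$, and we apply the same bound with $\mu=q/2$ and $b=(\sigma-q)/2$. In both cases $b+\mu>0$, and we obtain
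\begin{equation}\label{Bbound}
|\B g(r)|\ll\|g\|_{\sigma,\eps}\,e^{-\sigma r}\qquad(r\ge\eps).
\end{equation}
The asserted identity holds for $g^{\eps,T}$ by \eqref{B}. If $\delta<\sigma'<\sigma$, then $\|g-g^{\eps,T}\|_{\sigma',\eps}\to0$ as $T\to\infty$. So \eqref{Bbound}, with $\sigma'$ in place of $\sigma$, allows us to pass to the limit in the sum.
\end{proof}

\begin{theorem}\label{explicit}
Let $\Gamma$ be any discrete group of isometries of $X$, and let $Y$ be a cycle. In the hyperbolic case, assume that $Y$ is a $\K$-hyperbolic subspace, which is no restriction if $\K=\R$. Put
$$
\kappa_k(s)=\frac{2^{\rho+1-s}\,\pi^{k/2}\,\Gamma(s-\rho)}{\Gamma(\frac s2)\,\Gamma(\frac{s+k}2-\rho)},
$$
and let
$$
g_s(u)=\begin{cases}
e^{(\rho-s)u}&\text{in the parabolic case,}\\[2pt]
\kappa_k(s)\cosh(u)^{\rho-s}&\text{in the hyperbolic case,}\\[2pt]
\kappa_n(s)\cosh(u)^{\rho-s}\,F\bigl(\frac{s-\rho}2,\frac{s-\rho+1}2;\frac{s+n}2-\rho;\cosh(u)^{-2}\bigr)&\text{in the elliptic case,}
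\end{cases}
$$
where $F$ is the Gauss hypergeometric function. Then, for $z\in X_Y$ and $\Re(s)>\delta$,
$$
\E_Y(z,s)=\W_Y(z)(g_s).
$$
In this half-plane $g_s$ has at most finitely many poles, all among $\rho,\rho-1,\rho-2,\dots$. At a pole, $g_s$ is to be replaced by the constant term of its Laurent expansion.
\end{theorem}

\begin{proof}
\emph{Parabolic case:} Since $h=2\rho$, we have $L(e^{-\rho r}\phi(r))=-e^{-\rho r}\phi''(r)$. By d'Alembert's formula, $V_g=e^{-\rho r}g(r)$. Hence
$$
\W_Y(z)(g_s^{\eps,T})=\sum_{\gamma\in\Gamma_Y\backslash\Gamma}\chi(r(\gamma z)/T)\,e^{-sr(\gamma z)},
$$
and we let $T\to\infty$.

In the other two cases, assume first that $\rho-s$ is not a non-negative integer. By \eqref{weyl}, \eqref{B}, and the duplication formula, we have for $\Re(s)>0$
$$
\B x^{\rho-s}=\pi^{-q/2}(2\pi)^{-p/2}\,\frac{\Gamma(s-q)}{\Gamma(s-\rho)}\,\frac{\Gamma(\frac s2)}{\Gamma(\frac{s-q}2)}\,x^{-s}=\frac{x^{-s}}{\kappa_n(s)} .
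$$
Thus, for $\Re(s)>\delta$, Proposition \ref{kernel} gives
\begin{equation}\label{Ks}
\W_M(z,w)\bigl(\kappa_n(s)x^{\rho-s}\bigr)=\sum_{\gamma\in\Gamma}\cosh(d(\gamma z,w))^{-s}.
\end{equation}

\emph{Hyperbolic case:} If $z'$ is the projection of $z$ to $Y$ and $w\in Y$, then $\cosh d(z,w)=\cosh r(z)\cosh d(z',w)$. The volume density of $Y$ is $\sinh^{n-k-1}\cosh^q$. Therefore
$$
\int_Y\cosh(d(z,w))^{-s}dw=\pi^{\frac{n-k}2}\,\frac{\Gamma(\frac{s+k}2-\rho)}{\Gamma(\frac{s+n}2-\rho)}\,\cosh(r(z))^{-s}=\frac{\kappa_n(s)}{\kappa_k(s)}\cosh(r(z))^{-s}
$$
for $\Re(s)>2\rho-k$. Since $\Gamma_Y$ is cocompact on $Y$, its critical exponent is $2\rho-k$, so $\delta\ge2\rho-k$. Now integrate \eqref{Ks} over $\Gamma_Y\backslash Y$ and unfold.

\emph{Elliptic case:} Comparing coefficients, we find
$$
g_s=\sum_{j\ge0}\frac{(s/2)_j}{j!}\,\kappa_n(s+2j)\,x^{\rho-s-2j}.
$$
The coefficients grow at most polynomially in $j$, so the series converges in $\|\cdot\|_{\Re(s),\eps}$ for every $\eps>0$. By \eqref{Bbound} and the binomial theorem,
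$$
\B g_s=\sum_{j\ge0}\frac{(s/2)_j}{j!}\,x^{-s-2j}=(x^2-1)^{-s/2}.
$$
Proposition \ref{kernel} now gives the assertion.

Finally, let $s_0>\delta$ be a pole, and choose $\delta<\sigma<s_0$. Near $s_0$, the map $s\mapsto g_s$ is meromorphic for $\|\cdot\|_{\sigma,\eps}$, and $\W_Y(z)$ is continuous for this norm. Averaging the identity over a small circle about $s_0$ completes the proof.
\end{proof}

\begin{remark}
For infinite $\Gamma$, the elliptic series does not converge absolutely when $\Re(s)<\delta$, so the half-plane cannot be enlarged. For $n=2$, the elliptic test function is the function $G_{s,0}$ which had to be set aside in \cite[Remark 21]{JvPS16} because of its singularity at $u=0$. If $\Gamma$ is a cofinite Fuchsian group and $\Re(s)>1$, then \cite[Proposition 5]{JvPS16} applies to $(1-\chi(u/\eps))g_s(u)$. Hence the formula also gives an absolutely convergent spectral expansion of the elliptic series on the set $d(z,\Gamma w)>\eps$.
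\end{remark}

\section{The wave representation for isoparametric cycles}

We return to general $X$ and an arbitrary shift $c$. The first step is to invert $g\mapsto V_g$ with exponential bounds.

\begin{lemma}\label{inverse}
Let $Y$ be isoparametric. For every $\phi\in C_0^\infty((0,R))$ there is a unique $\A\phi\in C^\infty((0,\infty))$, vanishing for $u\ge R$, with $V_{\A\phi}=\phi(r)$ on $\{r>0\}$. There are constants $B$ and $C_j$, independent of $R$, such that
$$
\|\A\phi\|_{C^{2j}}\le C_j\,e^{BR}\,\|\phi\|_{C^{2j+2}}\qquad\text{if }\phi\in C_0^\infty((1/2,R)).
$$
\end{lemma}

\begin{proof}
On functions of $r$, which we call radial, $L$ acts as $-\partial_r^2-h\partial_r-c$. Since $L$ is symmetric on $\Gamma_Y\backslash X$, it commutes with averaging over the equidistant hypersurfaces. By uniqueness for the wave equation, every $V_g$ is radial.

Uniqueness of $\A\phi$ is part of Proposition \ref{hadamard}. Since $LV_g=V_{-g''}$, it implies $(\A\phi)''=-\A L\phi$. In view of the bounds for $h$ in subsection \ref{equi}, it suffices to prove existence and the estimate for $j=0$.

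\emph{Elliptic and hyperbolic cases:} Put $A(r)=\operatorname{vol}(S^{k-1})\,r^{k-1}\Theta(r)$, which grows at most exponentially. Let $\varphi_t$ be the smooth radial solution of $L\varphi_t=t^2\varphi_t$ with $\varphi_t(0)=1$. It is even and entire in $t$. Write $\tau^2=t^2+c$. Since $h\ge0$, the energy $e=|\varphi_t'|^2+|\tau\varphi_t|^2$ satisfies $e'\le2|\Im\tau|\,e$. Hence
$$
|\varphi_t(r)|\le\exp(|\Im\tau|\,r)\le\exp\bigl((|\Im t|+\sqrt{|c|})\,r\bigr).
$$
Moreover, $t^{2j}\int\phi\varphi_tA\,dr=\int(L^j\phi)\varphi_tA\,dr$. By the Paley--Wiener theorem,
$$
\int_0^\infty\phi\,\varphi_t\,A\,dr=H(t,g)
$$
for an even smooth $g$ supported in $[-R,R]$. Fourier inversion gives the required bound for $\sup|g|$. On the other hand, pairing $\cos(u\sqrt L)\delta_Y$ with $\varphi_t$ gives $\int V_g\varphi_tA\,dr=H(t,g)$. So the compactly supported radial function $V_g-\phi$ is orthogonal to all radial Dirichlet eigenfunctions of a large tube in $\Gamma_Y\backslash X$, and it vanishes.

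\emph{Parabolic case:} Multiplication by $\Theta^{1/2}$ conjugates $L$ to $\ell=-\partial_r^2+\omega$ on $\R$, where $\omega=h'/2+h^2/4-c$ is smooth and bounded. Let $\varphi_t$ and $\psi_t$ solve $\ell y=t^2y$ with Cauchy data $(1,0)$ and $(0,1)$ at $r=0$. For $r>0$, they are the images of $\cos(tr)$ and $\sin(tr)/t$ under transformation operators of the form $y\mapsto y(r)+\int_0^rN(r,u)y(u)\,du$ with smooth kernels \cite[Chapter 1, \S2]{Ma86}.

The kernels of these operators and of their inverses are twice the even or odd parts in $u$ of solutions of Goursat problems. In the coordinates $\alpha,\beta=(r\pm u)/2$, these take the form
$$
N(\alpha,\beta)=\pm\frac12\int_0^\alpha\omega\pm\int_0^\alpha\!\!\int_0^\beta\omega(|\alpha'\pm\beta'|)\,N(\alpha',\beta')\,d\beta'd\alpha' .
$$
Successive approximation therefore bounds all four kernels by $O(r\exp(\|\omega\|_\infty^{1/2}r))$.

Let $C_+$ and $S_+$ be the transposes of the cosine and sine transformation operators, and let $C_-$ and $S_-$ be those for the potential $\omega(-r)$. They and their inverses preserve the condition of vanishing on $[R,\infty)$. On $(0,\infty)$, put
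$$
F_+=\Theta^{1/2}\phi,\qquad F_-=S_-^{-1}S_+F_+,\qquad g=\tfrac12(C_+F_++C_-F_-).
$$
Then $g$ is smooth and satisfies the required bound. Extend it evenly, and define $F$ on $\R$ by $F(\pm r)=F_\pm(r)$. By construction, $\int F\varphi_t\,dr=H(t,g)$ and $\int F\psi_t\,dr=0$. The compactly supported distribution $\Theta^{1/2}V_g=H(\sqrt\ell,g)\delta_0$ has the same pairings. Expanding in the Dirichlet eigenfunctions of a large interval, we see that it equals $F$.
\end{proof}

\begin{proposition}\label{suff}
If $Y$ is isoparametric, then $\E_Y$ has a wave representation for every shift $c$. The identity $\E_Y(z,s)=\W_Y(z)(g_s)$ holds for all complex $s$ with sufficiently large real part.
\end{proposition}

\begin{proof}
Choose a partition of unity $(\chi_i)_{i\in\mathbb Z}$ on $(0,\infty)$ as follows. For $i\le0$, the support of $\chi_i$ lies in $(2^{i-2},2^i)$. For $i\ge1$, it lies in $(i-\frac12,i+1)$, and each derivative of $\chi_i$ is bounded uniformly in $i$. Put $g_s=\sum_i\A(\chi_if^s)$.

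The terms with $i\le0$ form a locally finite sum on $(0,\infty)$ and vanish for $u\ge1$. The term with index $i\ge1$ vanishes for $u\ge i+1$, and its $C^j$-norm is at most $C_j^{1+|s|}e^{(B-\Re(s))i}$, with new constants $C_j$. Summing over $i\ge u-1$ gives \eqref{growth} with $\eta=1/2$. For large $\Re(s)$, the bound \eqref{cont} allows us to apply $\W_Y(z)$ term by term. By \eqref{unfold} and Lemma \ref{inverse}, the result is $\E_Y(z,s)$.
\end{proof}

\section{The converse theorem}

In this section, a horosphere $Y$ is assumed to bound a closed horoball with disjoint translates. For $0<\eps<T$, put
$$
\widetilde\Omega=\{z\in X_Y:\eps<\min_\gamma r(\gamma z)<T\},\qquad\Omega=\Gamma\backslash\widetilde\Omega .
$$
The set $\Omega$ is open and relatively compact in $\Gamma\backslash X_Y$. For $b\in\{1,a\}$, where $a=\Theta^{-1/2}$, define
$$
P_b:L^2(\eps,T)\to L^2(\Omega),\qquad P_b\phi(z)=\sum_{\gamma\in\Gamma_Y\backslash\Gamma}b(\gamma z)\,\phi(r(\gamma z)),
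$$
with $\phi$ extended by zero. The number of non-zero terms is bounded, so $P_b$ is a bounded operator. The functions $P_1\phi$ are incomplete Eisenstein series, while $P_a$ is the leading term of the wave distribution. We first show that the former can be approximated using a bounded time interval.

\begin{lemma}\label{moments}
Suppose that $\E_Y$ has a wave representation. For every $R>0$ there is $T>R$ with the following property. For $0<\eps<R$ and $\phi\in L^2(\eps,R)$, the function $P_1\phi$ lies in the closure in $L^2(\Omega)$ of
$$
\mathcal V=\{\W_Y(\cdot)(g): g\in C_0^\infty((-T,T))\text{ even}\}.
$$
\end{lemma}

\begin{proof}
Put $C_*=\max_{j\le2n}C_j$, and choose $T>\max(R,2)$ with $C_*e^{-\eta T/2}\le f(R)$. By \eqref{cont} and \eqref{growth}, for large integers $s$,
$$
\sup_{z\in\Omega}\bigl|\E_Y(z,s)-\W_Y(z)(g_s^{\eps,T})\bigr|\ll C_*^s\int_{T/2}^\infty e^{(\sqrt{|c|}-\eta s)u}\,du\ll f(R)^s .
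$$
Let $\mu\in L^2(\Omega)$ be orthogonal to $\mathcal V$. Lift $\bar\mu\,dz$ to $\Gamma_Y\backslash\widetilde\Omega$, and let $\mu^*(u)\,du$ be its image under $r$. By unfolding,
$$
\int_\eps^\infty f(u)^s\mu^*(u)\,du=\int_\Omega\E_Y(z,s)\,\overline{\mu(z)}\,dz=O(f(R)^s)
$$
for all integers $s\ge s_0$, and the integrals converge absolutely. For large $|\zeta|$,
$$
\int_\eps^\infty\frac{f(u)^{s_0}\mu^*(u)}{\zeta-f(u)}\,du=\sum_{j\ge0}\zeta^{-j-1}\int_\eps^\infty f(u)^{s_0+j}\mu^*(u)\,du .
$$
The left side is the Cauchy transform of a finite measure on $[0,f(\eps)]$. The right side continues it holomorphically to $|\zeta|>f(R)$. By Stieltjes inversion, the measure is supported in $[0,f(R)]$. Since $f$ is strictly decreasing, $\mu^*=0$ almost everywhere on $(\eps,R)$. Thus $\langle P_1\phi,\mu\rangle=\int\phi\mu^*du=0$.
\end{proof}

Put $\Sigma_u=\Gamma_Y\backslash(\widetilde\Omega\cap\{r=u\})$. For $b,b'\in\{1,a\}$, let $m_{bb'}(u)=\int_{\Sigma_u}bb'$, the integral being taken with respect to the induced measure.

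\begin{lemma}\label{orth}
\begin{enumerate}
\item[(i)] The operator $P_{b'}^*P_b$ differs from multiplication by $m_{bb'}$ by a compact operator.
\item[(ii)] Given $T$, for all sufficiently small $\eps$ the function $m_{aa}$ has a positive lower bound on $(\eps,T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Part (i):} Let $D$ be a relatively compact fundamental domain for $\Gamma_Y$ in $\widetilde\Omega\cap\{r<T\}$. Unfolding gives the finite sum
$$
\langle P_b\phi,P_{b'}\psi\rangle=\sum_{\gamma\in\Gamma_Y\backslash\Gamma}\int_Db(z)\,b'(\gamma z)\,\phi(r(z))\,\overline{\psi(r(\gamma z))}\,dz .
$$
The trivial coset contributes $\int m_{bb'}\phi\bar\psi\,du$. Fix another coset. Let $Z$ be an open set of unit normals, of small measure $|Z|$, containing the closed null set of Lemma \ref{geom}(i). By the Cauchy--Schwarz inequality, the part of $D$ lying on rays with initial vector in $Z$ contributes $O(|Z|^{1/2}\|\phi\|\|\psi\|)$.

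On the compact closure of the rest of $D$, the map $(r,r\circ\gamma)$ is a submersion to $\R^2$. It pushes a bounded density forward to a bounded density, so this part defines a Hilbert--Schmidt operator. Letting $|Z|\to0$, we see that the operator attached to $\gamma$ is a norm limit of compact operators.

\emph{Part (ii):} Let $u_0\in[0,T]$. By Lemma \ref{geom}(ii) and local finiteness, there are a non-empty open set $O$ of unit normals and $\eps_0>0$ such that $r(\gamma\exp(uv))>\eps_0$ for all $v\in O$, all $u$ near $u_0$, and all $\gamma\notin\Gamma_Y$. Cover $[0,T]$ by finitely many such intervals, and take $\eps$ smaller than each $\eps_0$. Then the volume of $\Sigma_u$ is bounded below for $\eps<u<T$, and so is $a$ on $\Sigma_u$.
\end{proof}

\begin{theorem}\label{criterion}
Let $\Gamma$ be any discrete group of isometries of $X$, and let $Y$ be a cycle. The following are equivalent.
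\begin{enumerate}
\item[(i)] The series $\E_Y$ has a wave representation for some shift $c$.
\item[(ii)] The cycle $Y$ is isoparametric.
\item[(iii)] The series $\E_Y$ has a wave representation for every shift $c$, valid for all complex $s$ with sufficiently large real part.
\end{enumerate}
In the parabolic case, (i) and (iii) refer to the boundaries of all sufficiently small horoballs with the given center.
\end{theorem}

\begin{proof}
By Proposition \ref{suff}, it remains to show that (i) implies (ii). Fix $R>0$. Choose $T$ by Lemma \ref{moments}, and then $\eps<R$ by Lemma \ref{orth}(ii). By \eqref{unfold} and \eqref{volterra}, we have $\W_Y(\cdot)(g)=Q\phi_g$ on $\Omega$ for all even $g\in C_0^\infty((-T,T))$, where
$$
Q\phi(z)=P_a\phi(z)+\sum_{\gamma:\ r(\gamma z)<T}\ \int_{r(\gamma z)}^TK(\gamma z,u)\phi(u)\,du .
$$
The operator $Q-P_a$ has a bounded kernel, so it is compact. By Lemma \ref{orth}, $Q^*Q$ is invertible modulo compact operators. Hence $Q$ has closed range.

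Let $J:L^2(\eps,R)\to L^2(\eps,T)$ be the inclusion. By Lemma \ref{moments}, the range of $P_1J$ lies in the range of $Q$. Thus $P_1J=QG$ for a bounded operator $G$. Apply $P_a^*$ and $P_1^*$ to this identity. By Lemma \ref{orth}(i), modulo compact operators,
$$
m_{a1}J\equiv m_{aa}G,\qquad m_{11}J\equiv m_{a1}G .
$$
Eliminating $G$, we find that multiplication by $m_{11}m_{aa}-m_{a1}^2$ is compact on $L^2(\eps,R)$. A compact multiplication operator is zero, so for almost all $u\in(\eps,R)$,
$$
\Bigl(\int_{\Sigma_u}a\Bigr)^2=\int_{\Sigma_u}1\cdot\int_{\Sigma_u}a^2 .
$$
This is equality in the Cauchy--Schwarz inequality, so $a$ is constant on $\Sigma_u$. Since $\widetilde\Omega$ is open, the same follows for every $u\in(\eps,R)$ by continuity along normal geodesics.

Letting $\eps\to0$ and then $R\to\infty$, we conclude that $\Theta$ is a function of $r$ on $X_Y$. By \eqref{mean}, so is $h$. In the elliptic and hyperbolic cases, $X_Y$ is dense in each equidistant hypersurface by Lemma \ref{geom}(ii). In the parabolic case, the sets $X_Y$ exhaust $X$ as the horoball shrinks, while $r$ changes only by a constant. In all cases $Y$ is isoparametric.
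\end{proof}

\section{Rigidity of the wave representation}

Recall that $X$ is \emph{asymptotically harmonic} if all its horospheres have one and the same constant mean curvature. Under our standing curvature assumptions, we use the following known results, in which $M$ is a manifold.
\begin{enumerate}
\item[(R1)] If $M$ has finite volume, its geodesic flow $\Phi_u$ is topologically mixing \cite{Eb73}.
\item[(R2)] If $X$ is asymptotically harmonic and $n=3$, then $X$ has constant curvature \cite{HKS07}.
\item[(R3)] If $X$ is asymptotically harmonic and $M$ is closed, then $X$ is a rank one symmetric space \cite{FL92,BFL92,BCG95}; see also \cite[\S3]{Kn12}.
\end{enumerate}

\begin{proposition}\label{ah}
If $M$ is a manifold of finite volume and some cycle $Y$ is isoparametric, then $X$ is asymptotically harmonic.
\end{proposition}

\begin{proof}
For a unit vector $v$, let $U(v)$ be the shape operator of the horosphere with outward normal $v$. It is continuous in $v$ and uniformly positive definite. Along a normal ray of $Y$, both $S$ and $U$ solve the Riccati equation, so
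$$
(S-U)'=-(S-U)S-U(S-U).
$$
Hence $h(u)-\operatorname{tr}U(\Phi_uv')\to0$ as $u\to\infty$, uniformly over the unit normals $v'$ of $Y$.

Fix a unit tangent vector $v$ of $M$, a unit normal $v_0$ of $Y$, and $\eps>0$. The endpoint map is a homeomorphism from the unit normals of $Y$ onto an open subset of the boundary of $X$. So every vector in a small neighborhood $O$ of $v_0$ lies on the local strong stable manifold of $\Phi_\tau v'$, for some unit normal $v'$ near $v_0$ and some $|\tau|<\eps$. By (R1), for all large $u$ the image of $\Phi_uO$ comes within $\eps$ of $v$. Strong stable manifolds contract uniformly, so for all large $u$ some $\Phi_uv'$ is within $3\eps$ of $v$. As $\eps$ was arbitrary, $\operatorname{tr}U(v)=\lim_{u\to\infty}h(u)$, which does not depend on $v$.
\end{proof}

\begin{theorem}\label{rigid}
Let $Y$ be a cycle, with the convention of Theorem \ref{criterion} in the parabolic case.
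\begin{enumerate}
\item[(i)] Suppose that $n=2$ and $\Gamma\ne\Gamma_Y$, or that $M$ is a $3$-manifold of finite volume. Then $\E_Y$ has a wave representation if and only if $X$ has constant curvature.
\item[(ii)] Let $M$ be a closed manifold. If $\E_Y$ has a wave representation, then $M$ is locally symmetric. If $Y$ is a point, the converse holds. If $Y$ is a geodesic, then $\E_Y$ has a wave representation if and only if $M$ has constant curvature.
\item[(iii)] Let $M$ be a manifold of finite volume and $Y$ a horosphere. Then $\E_Y$ has a wave representation if and only if $X$ is asymptotically harmonic.
\end{enumerate}
\end{theorem}

\begin{proof}
Every cycle in constant curvature is isoparametric. So is every point of a rank one symmetric space, and every horosphere of an asymptotically harmonic space. Theorem \ref{criterion} therefore gives all the existence assertions. For the others, it allows us to assume that $Y$ is isoparametric.

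\emph{Part (i):} For $n=2$, the Riccati equation shows that the Gauss curvature is $-h'-h^2$, a function of $r$. By invariance, it is also a function of $r\circ\gamma$, where $\gamma\notin\Gamma_Y$. By Lemma \ref{geom}(i), its differential vanishes almost everywhere, so it is constant. For $n=3$, use Proposition \ref{ah} and (R2).

\emph{Part (ii):} By Proposition \ref{ah} and (R3), $X$ is a rank one symmetric space. Let $Y$ be a geodesic with unit tangent $e$, and let $v$ be a unit normal. The Jacobi equation gives
$$
h(\exp(uv))=\frac{n-2}u-\frac u3\bigl(\operatorname{Ric}(v,v)+2\sec(v,e)\bigr)+O(u^2).
$$
Since $X$ is Einstein, $\sec(v,e)$ must be independent of $v$. For $\K\ne\R$, it takes both values $-1$ and $-4$ after normalization. Hence $\K=\R$.

\emph{Part (iii):} This is Proposition \ref{ah}.
\end{proof}

\begin{remark}
The computation in part (ii) shows that some restriction on $Y$ in Theorem \ref{explicit} is unavoidable. For $\K\ne\R$, the Eisenstein series of a closed geodesic never has a wave representation.
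\end{remark}

\begin{remark}
If $Y$ is a point, the proof that (i) implies (ii) in Theorem \ref{criterion} uses only that the exponential map is a diffeomorphism and that $\delta<\infty$. Let $M$ be a closed manifold without conjugate points, all of whose elliptic Eisenstein series have wave representations. Then all geodesic spheres in its universal cover have constant mean curvature, that is, $M$ is harmonic. By the recent preprint \cite{Li26}, $M$ is then flat or locally symmetric of rank one.
\end{remark}

\end{document}
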